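\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Singularities with prescribed masses]{Polyhedral singularities of the Monge-Amp\`{e}re equation with prescribed point masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Global convex solutions to
$$\det D^2u = 1 + \sum a_i\delta_{p_i}$$
in dimension $n \geq 3$ can be singular on a skeleton of a polytope, for suitable coefficients $a_i$. We study which coefficients produce singularities. We give an explicit semi-algebraic condition on the masses and their locations for smoothness away from the points $p_i$, and prove that it is sharp up to changing the masses by bounded factors. In this sense we answer a question of Mooney and Rakshit. For large masses we find all limiting proportions of the coefficients in the polytope examples, and we compute the singular set exactly for almost every choice of proportions.
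\end{abstract}
\maketitle

\section{Introduction}
When $n \geq 3$, a convex Alexandrov solution to
\begin{equation}\label{MA}
\det D^2u = 1 + \sum_{i=1}^N a_i\delta_{p_i} \quad \text{on } \mathbb{R}^n, \qquad a_i > 0,
\end{equation}
can be singular at points that carry no mass. Let $\Omega$ be a compact convex polytope with $k$-skeleton $\Gamma_k$. Mooney \cite{M} showed for $n = 3,\,4$ that, for \emph{some} masses at the vertices, there is a solution that vanishes on $\Gamma_1$ and is smooth elsewhere. He conjectured the same in all dimensions with $\Gamma_{\lceil n/2-1\rceil}$ in place of $\Gamma_1$, and this was proved by Mooney and Rakshit \cite{MR}. Related constructions with other singular measures appear in \cite{RS}.

In these works the coefficients are the output of an obstacle problem, and they are not identified. Mooney and Rakshit proved that their singularities survive small changes of the data, and asked for sharp algebro-geometric conditions on $a_i$ and $p_i$ that rule out singularities (\cite{MR}, Section 5, Question 1). The best condition we know of is due to Jin, Tu and Xiong (\cite{JTX2}, Theorem 1.5): in the normalization below, $u$ is smooth away from the masses if
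\begin{equation}\label{JTX}
\sum_i a_i < c(n)\min_{i \neq j}|p_i - p_j|^n.
\end{equation}

Our aim is to read off the singularities from the data. Up to a unimodular affine change of variable and the addition of an affine function, every solution of (\ref{MA}) satisfies $u - |x|^2/2 \rightarrow 0$ at infinity, and there is exactly one solution $u_a$ with this normalization (\cite{CL}, \cite{JX}; see also \cite{JTX2}, Theorems 1.2 and 1.4). We let $P = \{p_1,\dots,p_N\}$ and $|a| = \sum a_i$, and we let $\Sigma(u) \supset P$ be the set of points near which $u$ is not smooth. We assume throughout that $n \geq 3$.

When $P = \Gamma_0$, we call $a$ \emph{admissible} if $\Sigma(u_a) = \Gamma_{\lceil n/2-1\rceil}$ and $u_a$ agrees with a single affine function on this set. After subtracting that function, this is the conclusion of the theorems in \cite{M} and \cite{MR}. We write $\mathcal{N}_F$ for the closed outer normal cone of a face $F$ of $\Omega$.

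\begin{thm}\label{Main}
Let $\Omega \subset \mathbb{R}^n$ be a compact convex polytope, possibly degenerate, with $N \geq 2$ vertices, and let $P = \Gamma_0$.
\begin{enumerate}
\item[(i)] Let $a_1 \geq a_2$ be the two largest coefficients. For positive constants $c,\,C$ depending only on $n$ and $N$,
\begin{align*}
a_1^{n-1}a_2^2 \leq c\min_{i \neq j}|p_i-p_j|^{n(n+1)} \quad &\Longrightarrow \quad \Sigma(u_a) = \Gamma_0,\\
a_1^{n-1}a_2^2 \geq C(\diam \Omega)^{n(n+1)} \quad &\Longrightarrow \quad \Sigma(u_a) \neq \Gamma_0.
\end{align*}
\item[(ii)] A vector $m$ is the limit of $|B_1|\,a/|a|$ along a sequence of admissible $a$ with $|a| \rightarrow \infty$ if and only if
$$m_q = |B \cap \mathcal{N}_q| \quad \text{for all } q \in \Gamma_0,$$
for some closed ball $B$ of radius one that meets $\mathcal{N}_F$ for every face $F$ of dimension less than $n/2$.
\end{enumerate}
\end{thm}

\noindent The ball centered at the origin always qualifies, so part (ii) contains the existence theorems of \cite{M} and \cite{MR}. For that ball the masses are asymptotically proportional to the exterior angles of $\Omega$.

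Part (i) comes from a criterion that is uniform in the positions of the points. Let $P$ be any finite set, labeled so that $a_1 \geq \dots \geq a_N$. Put $r_i = a_i^{1/n}$ and $|x|_A = (x \cdot Ax)^{1/2}$. Starting from $G_0 \equiv I$, define for $k = 1,\dots,N$
$$A_k := G_{k-1}(p_k), \qquad s_k(x) := |x-p_k|_{A_k}, \qquad \theta_k := \min\{1,\,s_k/r_k\},$$
$$H_k := \theta_k^{-1}A_k + \left(\theta_k^{n-1} - \theta_k^{-1}\right)\nabla s_k \otimes \nabla s_k, \qquad
G_k := \begin{cases} H_k & \text{in } \{s_k < r_k\}, \\ G_{k-1} & \text{elsewhere.} \end{cases}$$
These matrices are positive definite with determinant one. The field $H_k$ is comparable to the Hessian of the solution with the single mass $a_k$ at $p_k$ and Hessian $A_k$ at infinity. Finally, let
\begin{equation}\label{Sigma}
\sigma_1 := 0, \qquad \sigma_j := \max_{i < j}\frac{a_i^{n-1}a_j^2}{|p_j-p_i|_{A_i}^{n(n+1)}} \quad (j \geq 2).
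\end{equation}
These are semi-algebraic functions of the data.

\begin{thm}\label{Criterion}
There are $c,\,C > 0$, depending only on $n$ and $N$, with the following properties.
\begin{enumerate}
\item[(i)] If $\max_j \sigma_j \leq c$, then $\Sigma(u_a) = P$ and $C^{-1}G_N \leq D^2u_a \leq CG_N$ on $\mathbb{R}^n \backslash P$.
\item[(ii)] If $\sigma_j \geq C$ for some $j$, and $\sigma_l \leq c$ for all $l < j$, then $\Sigma(u_a) \neq P$.
\item[(iii)] If $\max_j \sigma_j > c$, then $\Sigma(u_{a'}) \neq P$ for some $a'$ obtained from $a$ by multiplying at most two entries by factors in $[1,\,C]$.
\end{enumerate}
\end{thm}

\begin{cor}\label{Explicit}
If $a_1^{n-1}a_j^2 \leq c(n,N)|p_i-p_j|^{n(n+1)}$ for all $i < j$, then $\Sigma(u_a) = P$.
\end{cor}

\noindent Unlike (\ref{JTX}), this allows arbitrarily large total mass on a fixed set $P$. The change of masses in (iii) cannot be omitted (Example \ref{Needed}). Theorem \ref{Criterion} also shows that multiplying all masses by the same large factor can \emph{remove} singularities (Example \ref{NonMonotone}).

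Our last result identifies the singular set for large masses in prescribed proportions. Let $\Delta = \{m \in (0,\infty)^N : \sum m_i = |B_1|\}$. For $m \in \Delta$ there is a unique $h = h(m)$ with $\sum h_i = 0$ such that the gradient of $\max_i(p_i \cdot y - h_i)$ equals $p_i$ on a subset of $B_1$ of volume $m_i$. This is the solution of the semi-discrete optimal transport problem (see e.g. \cite{AHA}). Let $J(y) \subset P$ be the set of points that attain the maximum at $y$, and set
\begin{align*}
X_-(m) &:= \bigcup\,\{\conv J(y) : |y| < 1,\ \dim \conv J(y) < n/2\},\\
X_+(m) &:= \bigcup\,\{\conv J : J \subset J(y),\ |y| \leq 1,\ \dim \conv J < n/2\}.
\end{align*}

\begin{thm}\label{Large}
Fix a finite set $P$ and $m \in \Delta$. If $|a|$ is large enough and $|B_1|\,a/|a|$ is close enough to $m$, then
$$X_-(m) \subset \Sigma(u_a) \subset X_+(m).$$
The three sets coincide for all $m$ outside a relatively closed null subset of $\Delta$.
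\end{thm}

\begin{rem}
We do not locate the exact boundary between regular and singular data. The constants in Theorem \ref{Criterion} are not explicit and depend on $N$, whereas the one in (\ref{JTX}) is explicit and independent of $N$.
\end{rem}

As in \cite{M}, we view the Legendre transform of $u$ as the solution to an obstacle problem with a polyhedral obstacle, and we detect singularities with the barriers from that paper. To prove regularity we add the masses in decreasing order. The $k$th mass changes the solution by $O(r_k^2)$, which controls the Hessian outside certain ellipsoids around the masses. A maximum principle then carries the bounds into these ellipsoids. For the converse we show that in a solution with $\Sigma(u) = P$, the subgradient at a mass cannot be thin in the direction of a heavier mass.

Section \ref{Preliminaries} collects the tools. Section \ref{LargeMasses} treats large masses and proves Theorems \ref{Main}(ii) and \ref{Large}. Section \ref{HessianBounds} contains the Hessian estimates. In Section \ref{ProofCriterion} we prove Theorem \ref{Criterion}, deduce Corollary \ref{Explicit} and Theorem \ref{Main}(i), and give the two examples.

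\section{Preliminaries}\label{Preliminaries}
We write $Mu(E) = |\partial u(E)|$ for the Monge-Amp\`{e}re measure, and refer to \cite{F} for the comparison principle and other standard facts. In this section $c$ and $C$ depend only on $n$. We often make unimodular affine changes of variable, add affine functions, and apply the rescalings $u \rightarrow R^{-2}u(Rx)$. The lemmas and the proposition below are invariant under these operations.

\subsection{Dependence on the Data}\label{Continuity}
The normalized solution with mass $|B_1|$ at the origin is
$$W(x) = \text{const.} + \int_0^{|x|}(1+s^n)^{1/n}\,ds = \frac{1}{2}|x|^2 + O(|x|^{2-n}).$$
Its Legendre transform $W^*$ equals $-W(0)$ on $\overline{B_1}$, is larger elsewhere, and grows quadratically.

The function $u_a$ depends continuously on $(a_i,\,p_i)$ in the uniform norm on $\mathbb{R}^n$, even when masses vanish or points collide. We recall the argument from \cite{JX}, \cite{MR}. Let $W_i$ be the normalized solution with the single mass $N^na_i$ at $p_i$. The average of the $W_i$ is a subsolution, so
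$$\frac{1}{N}\sum W_i \leq u_a \leq \frac{1}{2}|x|^2.$$
This gives compactness and uniform decay at infinity for bounded data, and uniqueness identifies the limits.

\subsection{The Singular Set}
Given a solution $u$ of (\ref{MA}), let $v = u^*$ be its Legendre transform, and put
$$\ell_i(y) := p_i \cdot y - u(p_i), \qquad \psi := \max_i \ell_i \leq v,$$
$$V_i := \{\psi = \ell_i\}, \qquad K := \{v = \psi\}, \qquad K_i := K \cap V_i = \partial u(p_i).$$
The sets $K_i$ are convex, overlap in null sets, and have volumes $a_i$. This much remains true if some $a_i$ vanish.

\begin{lem}\label{Structure}
We have $\Sigma(u) = \bigcup_{y \in K}\partial\psi(y)$ and $Mv = \chi_{\mathbb{R}^n \backslash K}\,dy$. For $y \in K$, the polytope $\partial \psi(y) = \conv\{p_i : y \in V_i\}$ has dimension less than $n/2$, and $u$ is affine on it.
\end{lem}
\begin{proof}
The compact set $\partial v(y)$ is where $u$ touches its supporting plane of slope $y$. It contains $p_i$ exactly when $y \in K_i$. By Caffarelli's results its dimension is less than $n/2$ \cite{C2}, and it is either a point or has all of its extremal points in $P$ \cite{C1}.

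If $y \in K$ it therefore equals $\partial\psi(y)$. This set lies in $\Sigma(u)$, because a smooth solution is not affine on any segment. If $y \notin K$ it is a point $x \notin P$, so small sections at $x$ avoid $P$, and $u$ is smooth near $x$. Hence $\nabla u$ is a volume-preserving diffeomorphism from $\mathbb{R}^n \backslash \Sigma(u)$ to $\mathbb{R}^n \backslash K$. Since $|\Sigma(u)| = 0$, the formula for $Mv$ follows.
\end{proof}

\subsection{Interior Estimates}
We use Pogorelov's estimate in its affine-invariant form (see \cite{F}). Suppose that $\det D^2w = 1$ in a bounded convex domain $S$, that $w|_{\partial S} = 0$, and that $\min w = -h$. Then $w$ is smooth in $S$, and whenever $w(z) \leq -h/2$ we have
\begin{equation}\label{Pogorelov}
\{x : |x-z|^2_{D^2w(z)} < ch\} \subset S \subset \{x : |x-z|^2_{D^2w(z)} < Ch\}.
\end{equation}
For $x \notin \Sigma(u)$ we define
$$\rho_u(x) := \min_i |p_i - x|_{D^2u(x)},$$
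with $\rho_u = \infty$ if $u$ is quadratic.

\begin{lem}\label{Interior}
There are $c_0,\,C_0 > 0$ depending on $n$ such that, for $x \notin \Sigma(u)$ and $H = D^2u(x)$:
\begin{enumerate}
\item[(a)] $u$ is smooth and $C_0^{-1}H \leq D^2u \leq C_0H$ in $\{z : |z-x|_H \leq c_0\rho_u(x)\}$.
\item[(b)] Let $0 < s \leq c_0\rho_u(x)$. If $\tilde{u}$ is convex, and $\det D^2\tilde{u} = 1$ and $|\tilde{u}-u| \leq c_0s^2$ in $\{z : |z-x|_H < s\}$, then $\tilde{u}$ is smooth near $x$ and $C_0^{-1}H \leq D^2\tilde{u}(x) \leq C_0H$.
\end{enumerate}
\end{lem}
\begin{proof}
Subtract the tangent plane at $x$. Part (a) is trivial for quadratics. Otherwise $h := \min_P u > 0$, and $S = \{u < h\}$ avoids $P$ but has a point of $P$ on its boundary. By (\ref{Pogorelov}),
\begin{equation}\label{Height}
ch \leq \rho_u(x)^2 \leq Ch.
\end{equation}
On the dilation of $S$ by $1/2$ about $x$ we have $u \leq h/2$. Comparing (\ref{Pogorelov}) at such points with (\ref{Pogorelov}) at $x$ gives (a).

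For (b), normalize so that $x = 0$, $H = I$ and $s = 1$. By (a), $c|z|^2 \leq u \leq C|z|^2$ in $B_1$. For $c_0$ small, $\{\tilde{u} < c/2\}$ is compactly contained in $B_1$ and contains a ball of dimensional radius, and (\ref{Pogorelov}) applies to $\tilde{u} - c/2$ at the origin.
\end{proof}

\subsection{Barriers}
Let $\Pi$ be a linear subspace of dimension $d > n/2$. Write $t = \dist(y,\Pi)$ and $s = |y'|^{2d/(2d-n)}$, where $y'$ is the projection of $y$ to $\Pi$. By Section 2.3 of \cite{M}, a small positive multiple $w$ of the function
$$\begin{cases} (s + t^2/s)/2, & t < s, \\ t, & t \geq s \end{cases}$$
is convex and satisfies $Mw \leq dy$. It vanishes only at the origin, and $w \geq ct$. The next lemma is the barrier argument of \cite{M}, Section 3.

\begin{lem}\label{Contact}
Let $\Pi$ be an affine subspace through $y_0$ of dimension greater than $n/2$. Assume for some $i$ and $\delta > 0$ that $\psi = \ell_i$ on $\Pi \cap B_\delta(y_0)$, and that $v \leq \ell_i + c_1\delta^2$ in $B_{2\delta}(y_0)$, with $c_1(n) > 0$ small. Then $y_0 \in K$.
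\end{lem}
\begin{proof}
We may take $y_0 = 0$, $\delta = 1$ and $\ell_i = 0$. Since $0 \leq \psi \leq c_1$ in $B_2$, the function $\psi$ is $c_1$-Lipschitz in $B_1$. Hence $\psi \leq c_1t \leq w$ in $B_1$. We also have $v \leq w$ on $\partial B_1$. The open set $\{v > w\} \cap B_1$ avoids $K$, so $Mv \geq Mw$ there, and it is empty by the comparison principle. Thus $v(0) \leq 0 = \psi(0)$.
\end{proof}

\subsection{Adding Mass}
We need to know how much a solution moves when mass is added. Jin, Tu and Xiong (\cite{JTX1}, \cite{JTX2}) proved estimates with the exponent $2/n$ when the reference solution has density bounded above and below. Our reference solution has atoms, so we give a proof. The use of log-concavity is adapted from Delalande and M\'{e}rigot \cite{DM}. The second inequality is an analogue of the stability of Laguerre cells in \cite{BK}.

\begin{prop}\label{Stability}
Let $u = u_a$ and $\tilde{u} = u_{\tilde{a}}$ with $0 \leq a_i \leq \tilde{a}_i$, and let $\mu = |\tilde{a}| - |a|$. Then
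$$0 \leq u - \tilde{u} \leq C\mu^{2/n} \qquad \text{and} \qquad |\partial u(p_i) \backslash \partial \tilde{u}(p_i)| \leq \mu.$$
\end{prop}
\begin{proof}
By comparison, $w := u - \tilde{u} \geq 0$. We may assume $h := \max w > 0$. Let $v,\,\tilde{v}$ be the Legendre transforms and let $\varphi := \tilde{v} - v$, so that $0 \leq \varphi \leq h$. Testing each transform at the maximizer for the other gives
$$w(\nabla v) \leq \varphi \leq w(\nabla \tilde{v}) \quad \text{a.e.},$$
and equality on the left forces $\nabla v = \nabla \tilde{v}$. In particular, $\varphi \rightarrow 0$ at infinity. For $s > 0$ the set $\{w > s\}$ is bounded, and
$$|\{w(\nabla v) \leq s < w(\nabla \tilde{v})\}| = M\tilde{u}(\{w > s\}) - Mu(\{w > s\}) \leq \mu.$$
The bound by $\mu$ extends to $s = 0$ by Fatou's lemma. Taking $s = w(p_i)$ proves the second assertion, and integrating over $s \in (0,h)$ gives
\begin{equation}\label{Energy}
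\int_{\mathbb{R}^n}(\varphi - w(\nabla v))\,dy \leq \mu h.
\end{equation}

After a translation and the addition of a constant, $w(0) = h$ and $u(0) = 0$. Then $\min v = 0$ and $\varphi \geq h - v$. For $\lambda > 0$ let $\gamma_\lambda$ be the probability measure proportional to $e^{-\lambda v}dy$, and let $f(\lambda) := \int \varphi\,d\gamma_\lambda$. Since $Mv \leq dy$, the Alexandrov maximum principle gives $|\{v < t\}| \geq ct^{n/2}$, so the density of $\gamma_\lambda$ is at most $C\lambda^{n/2}$. If $v(y_0) = 0$, then $v \leq (y-y_0)\cdot \nabla v$, and integration by parts yields
$$\int v\,d\gamma_\lambda \leq \frac{n}{\lambda}, \qquad \int v^2\,d\gamma_\lambda \leq \frac{n(n+1)}{\lambda^2}.$$
It follows that
\begin{equation}\label{Ends}
f(0+) = 0, \qquad f(2n/h) \geq h/2.
\end{equation}

The function $v_t(y) := \sup_x(x \cdot y - u(x) + tw(x))$ is convex in $(t,y)$, with $v_0 = v$ and $v_1 = \tilde{v}$. We have $0 \leq v_t - v \leq th$, and the right derivative in $t$ at $0$ is $w(\nabla v)$ for a.e. $y$. By Pr\'{e}kopa's theorem \cite{P}, $\log\int e^{-\lambda v_t}dy$ is concave on $[0,1]$. Comparing with the tangent line at $0$, we get
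$$\log\int e^{-\lambda\varphi}\,d\gamma_\lambda \leq -\lambda\int w(\nabla v)\,d\gamma_\lambda.$$
For $\lambda \leq 2n/h$, the function $X = \lambda(\varphi - f(\lambda))$ has mean zero and $|X| \leq 2n$. Using (\ref{Energy}), we conclude that
$$c\int X^2\,d\gamma_\lambda \leq \log\int e^{-X}d\gamma_\lambda \leq \lambda\int(\varphi - w(\nabla v))\,d\gamma_\lambda \leq C\mu h\lambda^{1+n/2}.$$
Hence
$$|f'(\lambda)| = \lambda^{-1}\left|\int Xv\,d\gamma_\lambda\right| \leq C(\mu h)^{1/2}\lambda^{n/4-3/2}.$$
This is integrable at $0$ because $n \geq 3$. By (\ref{Ends}) we obtain $h \leq C\mu^{1/2}h^{1-n/4}$, that is, $h \leq C\mu^{2/n}$.
\end{proof}

\section{Large Masses}\label{LargeMasses}
Fix $P$, and define $\epsilon$ by $\epsilon^n|a| = |B_1|$. In this section $u(x) := \epsilon^2u_a(x/\epsilon)$. It is the normalized solution with masses $\epsilon^na_i$ at the points $\epsilon p_i$, and $v,\,\ell_i,\,\psi,\,V_i,\,K$ refer to it.

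\begin{lem}\label{Collapse}
As $\epsilon \rightarrow 0$ we have, uniformly for $\epsilon^na \in \overline{\Delta}$ and for each $i$,
$$\sup_{B_1}(v - \ell_i) \rightarrow 0, \qquad K \subset B_{1+o(1)}, \qquad |V_i \cap B_1| - \epsilon^na_i \rightarrow 0.$$
\end{lem}
\begin{proof}
By Section \ref{Continuity}, $u \rightarrow W$ uniformly. Thus $v \rightarrow W^*$ uniformly, and $\ell_i(y) = -W(0) + o(1)(1+|y|)$. This gives the first two claims. Since $|K| = |B_1|$, the volume of the symmetric difference of $K$ and $B_1$ tends to zero, which gives the third.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Main}(ii)}]
Call a face small if its dimension is less than $n/2$. Suppose for the moment that for some $z \in \mathbb{R}^n$,
\begin{equation}\label{Level}
g_q := u(\epsilon q) + \epsilon z \cdot q \quad \text{is independent of } q \in \Gamma_0.
\end{equation}
Since $\ell_q(y) = \epsilon q \cdot (y+z) - g_q$, we then have $V_q = \mathcal{N}_q - z$. Moreover, $\partial\psi(y) = \epsilon F$ when $y+z$ is in the relative interior of $\mathcal{N}_F$. By Lemma \ref{Collapse},
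\begin{equation}\label{Angles}
\epsilon^na_q = |B_1(z) \cap \mathcal{N}_q| + o(1).
\end{equation}

{\bf Step 1: Necessity.} If $a$ is admissible, (\ref{Level}) holds for some $z$ in the span of $\Omega - \Omega$. Apply Lemma \ref{Structure} at a relative interior point of $\epsilon F$, with $F$ small. It shows that $K$ meets $\mathcal{N}_F - z$, so $\dist(z,\mathcal{N}_F) \leq 1 + o(1)$. The function $\max_q\dist(\cdot,\mathcal{N}_q)$ is continuous, one-homogeneous, and positive at nonzero points of the span of $\Omega - \Omega$. Hence $z$ stays bounded, and we can pass to a subsequential limit in (\ref{Angles}).

{\bf Step 2: Sufficiency.} Let $z$ be the center of $B$. Approximating $z$ by $tz$ with $t < 1$, we may assume that the open ball $B_1(z)$ meets $\mathcal{N}_F$ for every small face $F$. For fixed $\epsilon$, let $Z_q$ be the set of $\epsilon^na \in \overline{\Delta}$ for which $g_q = \min_{q'}g_{q'}$. These sets are closed and cover $\overline{\Delta}$. On $Z_q$ we have $V_q \supset \mathcal{N}_q - z$, so for $\epsilon$ small
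$$\epsilon^na_q \geq |B_1(z) \cap \mathcal{N}_q| - o(1) > 0.$$
Each face of the simplex $\overline{\Delta}$ is therefore covered by the sets $Z_q$ that correspond to its vertices. By the Knaster-Kuratowski-Mazurkiewicz lemma \cite{KKM}, the $Z_q$ have a common point. For this $a$ all masses are positive, and (\ref{Level}) and (\ref{Angles}) hold.

Given a small face $F$, fix $y_0 \in B_1$ with $y_0 + z$ in the relative interior of $\mathcal{N}_F$. For a vertex $q$ of $F$ we have $\psi = \ell_q$ on $\mathcal{N}_F - z$, which has dimension greater than $n/2$. Lemmas \ref{Contact} and \ref{Collapse} give $y_0 \in K$ for $\epsilon$ small. By Lemma \ref{Structure}, $\Sigma(u)$ is exactly the union of the sets $\epsilon F$ with $F$ small, and $u$ is affine on each. By (\ref{Level}), $u(x) + z \cdot x$ is constant on this union. Thus $a$ is admissible.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Large}}]
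Consider any sequence with $\epsilon \rightarrow 0$ and $\epsilon^na \rightarrow m$. Write
$$\psi(y) = \epsilon\max_i(p_i \cdot y - h_i^\epsilon) + \text{const.}, \qquad \epsilon h_i^\epsilon := u(\epsilon p_i) - \frac{1}{N}\sum_l u(\epsilon p_l).$$
By Lemma \ref{Collapse}, $|V_i \cap B_1| \rightarrow m_i > 0$. Every $V_i$ meets $B_1$, so $h^\epsilon$ is bounded, and $h^\epsilon \rightarrow h(m)$ by uniqueness. The same reasoning shows that $h(m)$ is continuous in $m$.

{\bf Step 1: Upper inclusion.} Suppose that, along a subsequence, a fixed set $J \subset P$ is the set of maximizers at some point of $K$. These points accumulate at some $y \in \overline{B_1}$, and $J \subset J(y)$. By Lemma \ref{Structure}, $\Sigma(u_a) \subset X_+(m)$ for $\epsilon$ small.

{\bf Step 2: Lower inclusion.} Let $|y_0| < 1$, and assume that $F = \conv J(y_0)$ has dimension $k < n/2$. Let $Y$ be the span of $F - F$. For $\epsilon$ small, only points of $J(y_0)$ contribute to $\psi$ in a fixed ball $B_{3\delta}(y_0) \subset B_1$.

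The lower convex hull of the points $(p_i,\,h_i^\epsilon)$, $p_i \in J(y_0)$, divides $F$ into $k$-dimensional polytopes $F'$. Each is the subgradient of $\max_{p_i \in J(y_0)}(p_i \cdot y - h_i^\epsilon)$ at a point $y' \in y_0 + Y$. This point is determined by the equality of the terms belonging to $k+1$ affinely independent vertices of $F'$, so $|y' - y_0| = O(|h^\epsilon - h(m)|)$. For $\epsilon$ small it follows that $\partial\psi(y') = \epsilon F'$, and that $\psi$ agrees with one $\ell_i$ on $(y' + Y^\perp) \cap B_\delta(y')$. Lemmas \ref{Contact} and \ref{Collapse} give $y' \in K$. Hence every $F'$ lies in $\Sigma(u_a)$, and so does $F$.

{\bf Step 3: Genericity.} Call $h$ exceptional if, for some $J \subset P$, the affine subspace
$$\Pi_J := \{y : p_i \cdot y - h_i \text{ is the same for all } p_i \in J\}$$
is nonempty with $J$ affinely dependent, or is at distance exactly one from the origin with $J$ affinely independent. The exceptional $h$ form a closed set contained in finitely many hyperplanes and quadrics of $\{\sum h_i = 0\}$. The volumes $m_i$ are locally Lipschitz functions of $h$, so the $m$ with $h(m)$ exceptional form a relatively closed null set.

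For any other $m$, let $|y| \leq 1$ and $\emptyset \neq J \subset J(y)$. We can move $y$ slightly within $\Pi_{J(y)}$ into $B_1$, without changing $J(y)$. Since $J(y)$ is affinely independent, a further small move makes the set of maximizers equal to $J$. Thus $X_+(m) = X_-(m)$.
\end{proof}

\section{Hessian Bounds}\label{HessianBounds}

\subsection{One Mass}
The behavior of the Hessian near an isolated mass is known from the work of Savin \cite{S} and of Huang, Tang and Wang \cite{HTW}. We need a version whose constants depend only on bounds on a surrounding sphere, and we derive it from the maximum principle.

\begin{lem}\label{Punctured}
Let $U$ be convex in a neighborhood of $\overline{B_1}$ and smooth away from the origin, with $\det D^2U = \lambda + \delta_0$ for a constant $0 < \lambda \leq \Lambda$. Put $e = x/|x|$, and assume that $D^2U \leq \Lambda I$ and $U_{ee} \leq \Lambda\lambda$ on $\partial B_1$. Then $C^{-1}H \leq D^2U \leq CH$ in $B_1 \backslash \{0\}$, where $C = C(n,\Lambda)$ and
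$$H := |x|^{-1}(I - e \otimes e) + \lambda|x|^{n-1}e \otimes e.$$
\end{lem}
\begin{proof}
Constants in this proof depend on $n$ and $\Lambda$. Let $\mathcal{L} = U^{ij}\partial_{ij}$, where $(U^{ij}) = (D^2U)^{-1}$.

{\bf Step 1: A barrier.} The set $\partial U(B_1)$ lies in the convex hull of $\nabla U(\partial B_1)$, which has diameter at most $\pi\Lambda$. Since $\partial U(0)$ has volume one, we may subtract an affine function and assume that $U(0) = 0$, $B_{2c} \subset \partial U(0)$ and $|\nabla U| \leq C$. In particular, $2c|x| \leq U \leq C|x|$.

Fix $x \neq 0$, and let $y = \nabla U(x)$, $D = \dist(y,\partial U(0))$ and $g = x \cdot y - U(x)$. Then $0 \leq g \leq D|x|$. We claim that $D \leq C|x|$ for $|x|$ small. We may assume $D > 0$. If $t$ is a small fixed multiple of $D$, the ball $B' = (1-t)y + tB_c$ is disjoint from $\partial U(0)$. For $y' \in B'$ and $\xi \in B_1$,
$$U(\xi) - y' \cdot \xi \geq -g + tc|\xi|.$$
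The right side is positive when $|\xi| = C_1|x|$ with $C_1$ large, and the left side vanishes at $\xi = 0$. If $C_1|x| < 1$ we conclude that $B' \subset \partial U(B_{C_1|x|} \backslash \{0\})$. Comparing volumes proves the claim.

Thus $b := U - g = 2U - x \cdot \nabla U$ satisfies $c|x| \leq b \leq C|x|$ in $\overline{B_\delta}$, for some $\delta(n,\Lambda) > 0$. Differentiating the equation gives $\mathcal{L}b = 0$. Applying the maximum principle in $B_1 \backslash \{0\}$, and then in $B_\delta \backslash \{0\}$ with the barrier $b$, we obtain for $f \in C(\overline{B_1}) \cap C^2(B_1 \backslash \{0\})$:
\begin{equation}\label{MP}
\mathcal{L}f \geq 0, \quad f(0) = 0, \quad f|_{\partial B_1} \leq 1 \quad \Longrightarrow \quad f \leq C|x|.
\end{equation}

{\bf Step 2: Tangential derivatives.} Let $\xi,\,\eta$ be orthonormal. The functions $U(x \pm s(\eta \cdot x)\xi)$ have Hessian determinant $\lambda$ away from the origin. By the arithmetic-geometric mean inequality, applying $\mathcal{L}$ to either gives at least $n = \mathcal{L}U$. For $s$ small we can therefore apply (\ref{MP}) to
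$$\frac{U(x + s(\eta \cdot x)\xi) + U(x - s(\eta \cdot x)\xi) - 2U(x)}{2\Lambda s^2}.$$
Letting $s \rightarrow 0$ gives $(\eta \cdot x)^2U_{\xi\xi} \leq C|x|$. At a given point, the choice $\eta = e$ yields $U_{\tau\tau} \leq C/|x|$ for unit vectors $\tau \perp e$. The choices $\xi = (e \pm \tau)/\sqrt{2}$, $\eta = (e \mp \tau)/\sqrt{2}$ yield the preliminary bound $U_{ee} \leq C/|x|$.

{\bf Step 3: The radial derivative.} Let $q := x_ix_jU_{ij}$, which tends to zero at the origin by Step 2. We claim that $\mathcal{L}q^{1/(n+1)} \geq 0$. At a given point, make a linear change of variable so that $D^2U = I$ and $x = \sqrt{q}\,e_1$. The symmetric matrix $T_{jk} := x_iU_{ijk}$ has trace zero. Differentiating the equation twice, we find
$$\nabla q = (2I + T)x, \qquad \mathcal{L}q = 2n + |T|^2.$$
We have
$$|T|^2 \geq \frac{n}{n-1}T_{11}^2 + 2\sum_{k>1}T_{1k}^2, \qquad (2+T_{11})^2 \leq (n+1)\left(2 + \frac{T_{11}^2}{n-1}\right),$$
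both by Cauchy-Schwarz. Together they give $q\mathcal{L}q \geq \frac{n}{n+1}|\nabla q|^2$, which is the claim.

Applying (\ref{MP}) to $(q/(\Lambda\lambda))^{1/(n+1)}$ gives $U_{ee} \leq C\lambda|x|^{n-1}$. With Step 2 and convexity, this shows that $D^2U \leq CH$. The lower bound follows because $\det D^2U = \det H$.
\end{proof}

\subsection{Several Masses}
We now consider sequences of configurations with $n$ and $N$ fixed, and suppress the index of the sequence. All statements are meant for large index. We write $X \lesssim Y$ if $X \leq CY$ with $C$ independent of the index and of the point, and $X \approx Y$ if also $Y \lesssim X$. The constant may depend on the sequence and on a fixed parameter $L \geq 1$.

Let $u_k$ be the normalized solution with only the first $k$ masses, so that $u_0 = |x|^2/2$, and let $\rho_k = \rho_{u_k}$. Define
$$d_i := \left(s_i^{n+1}/r_i^{n-1}\right)^{1/2}, \qquad E_i(t) := \{d_i \leq t\}.$$
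The sets $E_i(t)$ are homothetic ellipsoids centered at $p_i$, and $E_i(r_i) = \{s_i \leq r_i\}$. From the definitions,
\begin{equation}\label{Model}
\sigma_j = \max_{i<j}\left(\frac{r_j}{d_i(p_j)}\right)^{2n}, \quad H_i \geq \theta_i^{n-1}A_i, \quad |x-p_i|_{H_i(x)} = \theta_i^{\frac{n-1}{2}}s_i = \min\{d_i,\,s_i\}.
\end{equation}

\begin{prop}\label{Induction}
Assume that $\sigma_1,\dots,\sigma_k \rightarrow 0$. Then:
\begin{enumerate}
\item[(a)] $\Sigma(u_k) = \{p_1,\dots,p_k\}$, and $D^2u_k \approx G_k$ outside this set.
\item[(b)] For each fixed $L$ the ellipsoids $E_i(Lr_k)$, $i \leq k$, are disjoint, and $D^2u_k \approx H_i$ on $E_i(Lr_k) \backslash \{p_i\}$.
\item[(c)] If sequences of points $x$ and numbers $0 < t \leq r_k$ satisfy $d_i(x)/t \rightarrow \infty$ for all $i \leq k$, then $\rho_k(x)/t \rightarrow \infty$.
\end{enumerate}
\end{prop}
\begin{proof}
The case $k = 0$ is trivial, with $r_0 = \infty$. Assume the result for $k-1$, and write $r = r_k$.

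{\bf Step 1: The ellipsoids are disjoint.} Since $\sigma_k \rightarrow 0$, parts (a) and (c) for $k-1$ give
\begin{equation}\label{NewPoint}
D^2u_{k-1}(p_k) \approx A_k, \qquad \rho_{k-1}(p_k)/r_k \rightarrow \infty.
\end{equation}
By Lemma \ref{Interior}(a), on $E_k(Lr)$ the function $u_{k-1}$ is smooth, $D^2u_{k-1} \approx A_k$, and $\rho_{k-1}/r \rightarrow \infty$ uniformly. For $i < k$, part (b) for $k-1$ and (\ref{Model}) give $\rho_{k-1} \lesssim r$ on $E_i(Lr) \backslash \{p_i\}$. Hence $E_k(Lr)$ does not meet $E_i(Lr)$. The remaining pairs are disjoint by induction, since $r \leq r_{k-1}$.

{\bf Step 2: Outside the ellipsoids.} Let $x$ be a sequence with $d_i(x)/r \rightarrow \infty$ for all $i \leq k$, and put $H = D^2u_{k-1}(x)$. By induction, $\rho_{k-1}(x)/r \rightarrow \infty$. We also have $|x-p_k|_H/r \rightarrow \infty$. Otherwise Lemma \ref{Interior}(a) and (\ref{NewPoint}) would give $H \approx A_k$ along a subsequence, hence $d_k(x) \lesssim r$.

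By Proposition \ref{Stability}, $|u_k - u_{k-1}| \leq C(n)r^2$. We can thus apply Lemma \ref{Interior}(b), with $s$ a large dimensional multiple of $r$, to get
\begin{equation}\label{Outside}
x \notin \Sigma(u_k), \qquad C_0^{-1}D^2u_{k-1}(x) \leq D^2u_k(x) \leq C_0D^2u_{k-1}(x).
\end{equation}
In particular, $\rho_k(x)/r \rightarrow \infty$.

It follows that there is a fixed $L_0 \geq 1$ such that (\ref{Outside}) holds at every $x$ with $\min_{i \leq k}d_i(x) \geq L_0r$. Indeed, if there were none, we could select a subsequence and points that contradict what we just proved.

{\bf Step 3: Inside the ellipsoids.} Fix $L \geq L_0$ and $i \leq k$, and let $E = E_i(Lr)$. By Step 1, (\ref{Outside}) holds on $\partial E$. Thus
$$D^2u_k \approx D^2u_{k-1} \approx H_i \quad \text{on } \partial E,$$
where the second relation comes from induction if $i < k$, and from Step 1 if $i = k$. The set $\Sigma(u_k)$ is a union of convex hulls of masses, it avoids $\partial E$, and $E$ contains only one mass of $u_k$. Hence $\Sigma(u_k) \cap E = \{p_i\}$.

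Choose coordinates in which $p_i = 0$, $A_i = I$ and $E = \overline{B_s}$, and let $\theta = s/r_i \leq L^{2/(n+1)}$. The function $U(x) = u_k(sx)/(sr_i)$ satisfies $\det D^2U = \theta^n + \delta_0$, and
$$D^2U \approx (I - e \otimes e) + \theta^ne \otimes e \quad \text{on } \partial B_1.$$
Lemma \ref{Punctured} gives $D^2u_k \approx H_i$ in $E \backslash \{p_i\}$. This proves (b).

{\bf Step 4: Conclusion.} Steps 2 and 3 identify $\Sigma(u_k)$. Together with the induction hypothesis, they show that $D^2u_k \approx D^2u_{k-1} \approx G_{k-1} = G_k$ outside $E_k(L_0r)$. Inside this ellipsoid, $D^2u_k \approx H_k$. There $H_k = G_k$ if $s_k < r$, and otherwise $H_k = A_k \approx D^2u_{k-1} \approx G_k$. This proves (a).

For (c), after passing to a subsequence we are either in the situation of Step 2, where the claim is proved, or $x \in E_i(Lr)$ for fixed $i$ and $L$. In the latter case (b), applied with a larger $L$, gives $|p_l - x|_{A_i} \geq s_i(x)$ for all $l \leq k$. By (b) and (\ref{Model}),
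$$\rho_k(x) \gtrsim \min\{d_i(x),\,s_i(x)\} \gtrsim d_i(x),$$
and (c) follows.
\end{proof}

\section{Proof of Theorem \ref{Criterion}}\label{ProofCriterion}
Singularities will come from the following necessary condition for regularity.

\begin{lem}\label{Width}
Let $u$ solve (\ref{MA}) with $\Sigma(u) = P$. If $i \neq j$ and $a_i \geq a_j$, then
$$\max_{y,\,y' \in K_j}(y - y') \cdot (p_j - p_i) \geq c(n)N^{-2}a_j^{2/n}.$$
\end{lem}
\begin{proof}
Constants in this proof depend only on $n$. By John's lemma and the invariances of the statement, we may assume that $p_j = 0$, $u(0) = 0$ and $B_1 \subset K_j \subset \overline{B_n}$. It suffices to show that $\epsilon := |p_i| \geq cN^{-2}$, so we may assume $\epsilon$ is small. We have $\ell_j = 0$ and $u \geq 0$. Hence $v \geq 0$ everywhere, and $v(y) \leq \epsilon|y|$ on $K_i$.

Let $\tau = (3/2)^{1/n}$. Since $|\tau K_j \backslash K_j| < |K_i|$, some $y_1 \in K_i$ lies outside $\tau K_j$. The segment $[0,y_1]$ crosses $\partial(\tau K_j)$ at a point $\tau y_2$, where $v \leq C\epsilon$ by convexity. Put $4\delta = 1 - 1/\tau$. The convex hull of $B_1$ and $\tau y_2$ contains $B_{4\delta}(y_2)$, so
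\begin{equation}\label{Flat}
0 \leq v \leq C\epsilon \quad \text{in } B_{4\delta}(y_2).
\end{equation}
In $D := B_\delta(y_2)$ the subgradients of $v$ are thus bounded by $C\epsilon$, and
$$|D \backslash K| = Mv(D) \leq C\epsilon^n.$$

As $y_2 \in \partial K_j$, we have $c \leq |K_j \cap D| \leq |D|/2$. Therefore $c \leq |V_j \cap D| \leq 3|D|/4$. By the relative isoperimetric inequality, $\partial V_j \cap D$ has area at least $c$. So for some $l \neq j$, the $(n-1)$-dimensional convex set $V_j \cap V_l \cap D$ has area at least $c/N$. It then contains an $(n-1)$-dimensional ball of radius $c'/N \leq \delta$, with center $y_0$, say.

If $\epsilon$ is a sufficiently small multiple of $N^{-2}$, then (\ref{Flat}) and Lemma \ref{Contact} give $y_0 \in K$. By Lemma \ref{Structure} the segment $[p_j,p_l]$ lies in $\Sigma(u)$, a contradiction.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{Criterion}}]
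{\bf Step 1: Part (i).} If no constants worked, there would be a sequence with $\max_j\sigma_j \rightarrow 0$ that violates Proposition \ref{Induction}(a) for $k = N$.

{\bf Step 2: Part (ii).} If no constants worked, there would be an index $j$ and a sequence with $\sigma_l \rightarrow 0$ for $l < j$, $\sigma_j \rightarrow \infty$, and $\Sigma(u) = P$, where $u = u_a$. Let $r = r_j$ and $\bar{u} = u_{j-1}$. Along a subsequence, $d_i(p_j)/r \rightarrow 0$ for a fixed $i < j$. Put $\bar{K} = \partial\bar{u}(p_i)$. By Proposition \ref{Stability},
\begin{equation}\label{Close}
|u - \bar{u}| \lesssim r^2, \qquad |\bar{K} \backslash K_i| \leq Nr^n.
\end{equation}

Change variables and rescale so that $A_i = I$, $r_i = 1$, $p_i = 0$, $\bar{u}(0) = 0$ and $p_j = te_n$ with $t > 0$. Define $s \leq 1$ by $s^{n+1} = r^2$. Then $E_i(r) = \overline{B_s}$ and $t/s \rightarrow 0$. Proposition \ref{Induction}(b) gives
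$$D^2\bar{u} \approx |x|^{-1}(I - e \otimes e) + |x|^{n-1}e \otimes e \quad \text{in } B_s \backslash \{0\}.$$
Let $\Phi$ be the support function of $\bar{K}$, which is the tangent cone of $\bar{u}$ at the origin. Integrating along rays and using (\ref{Close}), we get
\begin{equation}\label{Cone}
|u - \Phi| \lesssim s^{n+1} \quad \text{in } \overline{B_s}.
\end{equation}
Moreover, $\bar{u} - \kappa|x|$ is convex in $B_s$ for a fixed $\kappa > 0$, and hence so is $\Phi - \kappa|x|$. Thus $\bar{K}$ is the Minkowski sum of a convex set and $\overline{B_\kappa}$. Since $|\bar{K}| = 1$, we also have $\diam\bar{K} \lesssim 1$.

For $y \in K_j$, convexity gives
$$\frac{u(te_n) - u(-se_n)}{s+t} \leq y_n \leq \frac{u(se_n) - u(te_n)}{s-t}.$$
Set $\eta := \Phi(e_n) - \min_{K_j}y_n$. By (\ref{Cone}) and the diameter bound,
$$\max_{K_j}y_n - \Phi(e_n) \lesssim s^n \qquad \text{and} \qquad \eta \lesssim 1.$$

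We improve the last inequality, assuming as we may that $\eta > 0$. By the monotonicity of $\partial u$, the cap $\bar{K} \cap \{y_n > \Phi(e_n) - \eta\}$ is disjoint from $K_i$. A ball of radius $\kappa$ in $\bar{K}$ touches the plane $\{y_n = \Phi(e_n)\}$, and $\eta \lesssim 1$, so the cap has volume $\gtrsim \eta^{(n+1)/2}$. Now (\ref{Close}) gives $\eta^{(n+1)/2} \lesssim r^n$, that is, $\eta \lesssim s^n$.

The oscillation of $y \cdot (p_j - p_i)$ on $K_j$ is therefore $\lesssim ts^n = (t/s)r^2 = o(r^2)$. This contradicts Lemma \ref{Width}.

{\bf Step 3: Part (iii).} Fix $c \leq 1$ for which (i) and (ii) hold. If no $C$ worked in (iii), there would be a sequence with $\max_j\sigma_j > c$ whose $\nu$th term remains regular whenever at most two masses are multiplied by factors in $[1,\nu]$. Pass to a subsequence along which all $\sigma_l$ and all ratios of masses converge in $[0,\infty]$. Let $j$ be the first index with $\sigma_j \not\rightarrow 0$. We may assume that $d_i(p_j) \lesssim r_j$ for a fixed $i < j$.

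Suppose first that $r_i/r_j \rightarrow \infty$. Let $k$ be the last index with $r_k/r_j \rightarrow \infty$, so that $i \leq k < j$. Choose $R \leq r_k$ with $R/r_j \rightarrow \infty$ and $(R/r_j)^n \leq \nu$, and replace $a_j$ by $R^n$. The first $k$ masses and their matrices are unchanged, and $p_j$ now comes next in the order. The new value of $\sigma_{k+1}$ is at least $(R/d_i(p_j))^{2n}$, which tends to infinity. By (ii) the new solution is singular away from $P$, a contradiction.

Suppose now that $r_i \lesssim r_j$. Then $s_i(p_j) \lesssim r_i$. By (\ref{NewPoint}) with $k = i$, we can choose $R$ such that
$$R/r_i \rightarrow \infty, \qquad R/\rho_{i-1}(p_i) \rightarrow 0, \qquad (R/r_j)^n \leq \nu.$$
Replace both $a_i$ and $a_j$ by $R^n$, and let $u'$ be the new solution. By Proposition \ref{Stability}, $|u' - u_{i-1}| \lesssim R^2$. By Lemma \ref{Interior}(a), $D^2u_{i-1} \approx A_i$ on $\{s_i \leq R\}$. Thus $u'$ is within $O(R^2)$ of an affine function on this ellipsoid, and for $y,\,y' \in \partial u'(p_i)$ we get
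$$(y - y') \cdot (p_i - p_j) \lesssim R\,s_i(p_j) = o(R^2).$$
This contradicts Lemma \ref{Width}, applied to the two equal masses.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{Explicit} and Theorem \ref{Main}(i)}]
Take $c \leq 1$ from Theorem \ref{Criterion}, assume the hypothesis of the corollary, and let $\lambda_j$ be the smallest eigenvalue of $A_j$. We show by induction that
$$\sigma_j \leq c \qquad \text{and} \qquad \lambda_j^{(n+1)/2} \geq (r_j/r_1)^{n-1}.$$
This is clear for $j = 1$. If it holds for all $i < j$, then for such $i$
$$s_i(p_j)^{n+1} \geq (r_i/r_1)^{n-1}|p_j-p_i|^{n+1} \geq c^{-1/n}r_i^{n-1}r_j^2.$$
Hence $\sigma_j \leq c$ and $\theta_i(p_j)^{n+1} \geq (r_j/r_i)^2$. Either $A_j = I$, or $A_j = H_i(p_j) \geq \theta_i(p_j)^{n-1}A_i$ for some $i < j$. In both cases the bound for $\lambda_j$ follows.

Theorem \ref{Criterion}(i) now gives the corollary, which contains the first implication in Theorem \ref{Main}(i). The second implication is Theorem \ref{Criterion}(ii) with $j = 2$, since $A_1 = I$.
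\end{proof}

We close with the examples announced in the introduction. The constants $c$ and $C$ are those of Theorem \ref{Criterion}.

\begin{ex}\label{NonMonotone}
Increasing all masses proportionally can remove singularities. Let $0 < \beta < \alpha < 1$ and $\kappa > 0$, and take
$$p_1 = 0, \quad p_2 = e_n/2, \quad p_3 = p_2 + \alpha e_n, \quad p_4 = p_3 + \kappa\beta e_1,$$
with $(r_1,r_2,r_3,r_4) = \tau(1,\alpha,\beta,\beta)$ and $\tau \geq 1$. Then $\theta_1(p_2) = (2\tau)^{-1}$ and $\theta_2(p_3) = (2\tau)^{-(n-1)/2}\tau^{-1}$. So $|e_1|_{A_3}$ is a dimensional multiple of $\tau^{(n+3)/4}$, and the term $i = 3$ in $\sigma_4$ is a dimensional multiple of
$$\left(\kappa\,\tau^{(n-1)/4}\right)^{-n(n+1)}.$$
Choose $\kappa$ so that this term exceeds $C$ at $\tau = 1$, and then $T > 1$ so that it is less than $c$ at $\tau = T$. Taking first $\alpha$ and then $\beta$ small makes all other terms in (\ref{Sigma}) less than $c$ for both values of $\tau$. The solution is singular away from $P$ for $\tau = 1$, and smooth away from $P$ for $\tau = T$.
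\end{ex}

\begin{ex}\label{Needed}
There are solutions with $N = 4$, $\Sigma(u) = P$ and $\sigma_4$ arbitrarily large. Let $w_t$ be the normalized solution with mass $t$ at each of $\pm e_n$. It is even, so it is singular between the masses exactly when $w_t(e_n) = w_t(0)$. By Theorem \ref{Main}(i) and continuity, there is a least $t_* > 0$ for which this happens. By (\ref{Height}), $(w_t)_{nn}(0) \rightarrow 0$ as $t \uparrow t_*$. Hence the largest eigenvalue $\kappa_t$ of $D^2w_t(0)$ tends to infinity. Let $\xi$ be a corresponding unit eigenvector.

Fix $t < t_*$, and add masses $r^n$ at $p_3 = 0$ and $p_4 = Lr\kappa_t^{-1/2}\xi$. As $r \rightarrow 0$, the function $w_t$ lies $(1+o(1))L^2r^2/8$ below its chord at the midpoint of $[p_3,p_4]$. On the other five segments between masses, the corresponding gap stays bounded below. For $L = L(n)$ large and $r$ small, Proposition \ref{Stability} shows that the new solution is affine on none of the six segments, so its singular set is $P$. On the other hand, $A_3$ stays bounded as $t \uparrow t_*$, so $\sigma_4 \gtrsim \kappa_t^{n(n+1)/2} \rightarrow \infty$.
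\end{ex}

\end{document}
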